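\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\EG}{E_{\texttt{G}}}
\newcommand{\EB}{E_{\texttt{B}}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Monogamy of Fidelity-Based Entanglement Measures in Arbitrary Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove monogamy inequalities for the Bures measure and the geometric measure of entanglement in all mixed states of a $d$-dimensional system $A$ and any number of partners of any dimension. For $\alpha\geq2$, the $\alpha$th powers of the pairwise entanglements sum to at most $4d-7$ times the $\alpha$th power of the entanglement between $A$ and the rest, and the linear growth in $d$ is optimal. If $A$ is a qubit, the factor is $1$ for all $\alpha\geq1$. For two partners and $\alpha\geq1$, the optimal factor is $1+[(d-2)/(d-1)]^{\alpha}$.
\end{abstract}

\maketitle

\emph{Introduction}.---A system that is strongly entangled with one partner has little entanglement left for others. This monogamy of entanglement \cite{CKW,Terhal} has no classical counterpart, and it underlies both quantum key distribution and quantum de Finetti theorems. For a given entanglement measure, the basic problem is to bound the entanglement of a system $A$ with each of its partners $B_1,\ldots,B_n$ in terms of its entanglement with all of them together.

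Coffman, Kundu, and Wootters found such a bound for the squared concurrence of three qubits \cite{CKW}, and Osborne and Verstraete extended it to any number of qubits \cite{OV}. Multiqubit inequalities for other measures followed \cite{OuFan,Bai}. Much less is known in higher dimensions. Squashed entanglement and one-way distillable entanglement remain monogamous \cite{KW}, and a monogamy inequality for the negativity in all dimensions has recently appeared \cite{Lyu}. The squared concurrence, however, fails for qutrits \cite{Ou}. Lancien \emph{et al.} showed that measures which stay large on the antisymmetric state can obey only dimension-dependent relations, and they gave such relations for two entropic measures \cite{Lancien}.

Here we consider the two standard measures based on fidelity, the Bures measure \cite{VP} and the geometric measure \cite{WG}. Gao, Yan, and Gao proved that their $\alpha$th powers are monogamous for $\alpha\geq1$ when every party is a qubit, first for pure states \cite{GYG0} and then for mixed states \cite{GYG}. Zhang and Jing tightened these multiqubit inequalities \cite{ZJ}. The proofs rest on the two-qubit formula for the two measures in terms of the concurrence. For a larger partner the concurrence only bounds them from below \cite{GYG}, which is the wrong direction for the pairwise terms. Moreover, Guo showed that no power of the geometric measure is monogamous when $A$ is a qutrit \cite{Guo}.

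In this paper we remove all restrictions on the dimensions. The inequalities of Ref.~\cite{GYG} turn out to require only that $A$ be a qubit. For $\dim A=d$ they hold up to a factor, which we determine exactly for two partners. For any number of partners and $\alpha\geq2$, we show that the best factor is of order $d$. The concurrence is not used.

\emph{Monogamy inequalities for the Bures measure and the geometric measure in arbitrary dimensions}.---We first fix the notation and prove five lemmas. All spaces are finite dimensional, $d=\dim A\geq2$, and $B=B_1\cdots B_n$. Entanglement is always taken across the cut between $A$ and the remaining systems. Identity factors are omitted, and $P_a=|a\rangle\langle a|$ for a unit vector $a\in A$.

The fidelity of separability of a state $\rho$ is
\begin{equation}
F_s(\rho)=\max_{\sigma\ \mathrm{separable}}\Big(\tr\sqrt{\sqrt\rho\,\sigma\sqrt\rho}\Big)^2 .
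\end{equation}
The geometric measure and the Bures measure are
\begin{equation}\label{def}
\EG=1-F_s,\qquad \EB=2-2\sqrt{1-\EG}.
\end{equation}
Streltsov, Kampermann, and Bru{\ss} proved the convex roof formula \cite{SKB}
\begin{equation}\label{roof}
\EG(\rho)=\min\sum_k\Big(\|y_k\|^2-\max_a\|P_ay_k\|^2\Big),
\end{equation}
where the minimum is over all decompositions $\rho=\sum_k|y_k\rangle\langle y_k|$. We use Eq.~(\ref{roof}) to define $\EG$ for unnormalized $\rho\geq0$ as well. Then $\EG$ is continuous, positively homogeneous, and subadditive. For a pure state it equals $1-\lambda_0$, where $\lambda_0\geq\cdots\geq\lambda_{d-1}$ are the eigenvalues of $\rho_A$.

We will repeatedly use the following reduction. A bound
\[
\sum_iw_i\EG(\rho_{AB_i})\leq c\,\EG(\rho_{A|B}),\qquad w_i\geq0,
\]
holds for all states if it holds for pure states. To see this, apply it to each term of an optimal decomposition of $\rho_{A|B}$ and use subadditivity on the left.

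\emph{Lemma 1}. Let $\rho=\tr_C|\psi\rangle\langle\psi|$ with $\psi\in A\otimes X\otimes C$.

(a) Minimizing over POVMs $\{M_c\}$ on $C$ and unit vectors $a_c\in A$, we have
\begin{equation}\label{guess}
\EG(\rho)=\min\sum_c\langle\psi|(1-P_{a_c})M_c|\psi\rangle .
\end{equation}
In particular, $\EG(\rho)\leq\tr[(1-P_a)\rho]$ for every $a$, and $\EG$ does not increase when a part of $X$ is traced out.

(b) If $\Pi$ is a nonzero projector on $A$, then
\begin{equation}
\EG(\rho)\leq\EG(\Pi\rho\Pi)+\tr[(1-\Pi)\rho].
\end{equation}

(c) If $\Pi$ is a projector on $A$ or on $X$ that commutes with $\rho$, then $\EG(\rho)=\EG(\Pi\rho)+\EG((1-\Pi)\rho)$.

\textbf{Proof}. (a) The decompositions of $\rho$ are those induced by rank-one POVMs on $C$ \cite{HJW}. Any POVM can be refined to a rank-one POVM without changing the sum in Eq.~(\ref{guess}). So Eq.~(\ref{guess}) restates Eq.~(\ref{roof}). The two consequences follow by taking the trivial POVM, and by noting that a POVM on $C$ is also a POVM on any system containing $C$.

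(b) Take $M_c$ and $a_c$ optimal for $\Pi\psi$. The $a_c$ can be chosen in the range of $\Pi$. Inserting them into Eq.~(\ref{guess}) for $\psi$ gives the stated bound.

(c) The number $\max_a\|P_ay\|$ is the operator norm of the coefficient matrix of $y$. If a matrix is split into two blocks of rows, or of columns, its squared norm is at most the sum of the squared norms of the blocks. This gives ``$\geq$'', and subadditivity gives ``$\leq$''. $\hfill\square$

\emph{Lemma 2}. (a) Let $\psi=\sum_{j=0}^{d-1}|j\rangle\otimes\psi_j$, where $\{|j\rangle\}$ is an orthonormal basis of $A$ and $\psi_j\in B_1\otimes B_2$. Then
\begin{equation}\label{two}
\EG(\rho_{AB_1})+\EG(\rho_{AB_2})\leq\|\psi_1\|^2+2\sum_{j\geq2}\|\psi_j\|^2 .
\end{equation}

(b) If $d=2$, then every $\rho\geq0$ on $AB_1\cdots B_n$ satisfies
\begin{equation}\label{qubit}
\sum_{i=1}^n\EG(\rho_{AB_i})\leq\EG(\rho_{A|B}).
\end{equation}

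\textbf{Proof}. (a) By Lemma 1(b) with $\Pi=|0\rangle\langle0|+|1\rangle\langle1|$, we may assume that $\psi_j=0$ for $j\geq2$. Enlarging one of the spaces, we may take $\dim B_1=\dim B_2$. By continuity, we may take $\psi_0$ of full Schmidt rank. Write
\[
\psi_0=\sum_ks_k|kk\rangle,\qquad \psi_1=\sum_{k,l}X_{kl}|kl\rangle,
\]
with all $s_k>0$. Define $H$ on $B_1$ and $K$ on $B_2$ by
\begin{equation}
H_{kl}=\frac{s_lX_{kl}+s_k\overline{X_{lk}}}{s_k^2+s_l^2},\quad
K_{lk}=\frac{s_kX_{kl}-s_l\overline{X_{lk}}}{\mathrm{i}\,(s_k^2+s_l^2)} .
\end{equation}
Both matrices are Hermitian, and $H_{kl}s_l+\mathrm{i}s_kK_{lk}=X_{kl}$. Since $H$ and $K$ commute, we obtain
\begin{equation}\label{split}
\begin{aligned}
\psi_1&=H\psi_0+\mathrm{i}K\psi_0,\\
\|\psi_1\|^2&=\|H\psi_0\|^2+\|K\psi_0\|^2 .
\end{aligned}
\end{equation}
This is Uhlmann's splitting of a tangent vector to the space of purifications into horizontal and vertical parts \cite{DU}. We use it to construct one ensemble for each marginal. (Two ensembles from one purification are also used in Ref.~\cite{AF}, for the entanglement of formation.)

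Let $M_\kappa$ be the spectral projector of $K$ for the eigenvalue $\kappa$. Then
\[
M_\kappa\psi=(|0\rangle+\mathrm{i}\kappa|1\rangle)\otimes M_\kappa\psi_0+|1\rangle\otimes M_\kappa H\psi_0 .
\]
If $a_\kappa\propto|0\rangle+\mathrm{i}\kappa|1\rangle$, then $1-P_{a_\kappa}$ annihilates the first term. Equation (\ref{guess}) therefore gives
\[
\EG(\rho_{AB_1})\leq\sum_\kappa\|M_\kappa H\psi_0\|^2=\|H\psi_0\|^2 .
\]
In the same way, measuring $H$ and choosing $a_\eta\propto|0\rangle+\eta|1\rangle$ for the outcome $\eta$ gives $\EG(\rho_{AB_2})\leq\|K\psi_0\|^2$. Adding the two bounds and using Eq.~(\ref{split}) proves (\ref{two}).

(b) For $n=2$ and a pure state, apply (a) in the Schmidt basis of $A$. The reduction above extends this to mixed states. Because the dimensions of the partners are arbitrary, we may apply the case $n=2$ to $B_1$ and $B_2\cdots B_n$, and continue by induction. $\hfill\square$

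The next lemma gives a bound that depends on $A$ alone. Its central step is the argmax rounding of Jeronimo, Wu, and Xu \cite{JWX}, who used it for de Finetti theorems in trace distance. A witness for the fidelity can have arbitrarily large norm, so we truncate it first.

\emph{Lemma 3}. Every state on $AB_1\cdots B_n$ satisfies
\begin{equation}\label{abs}
\sum_{i=1}^n\EG(\rho_{AB_i})\leq\big(\tr\sqrt{\rho_A}\big)^2-1\leq d-1 .
\end{equation}

\textbf{Proof}. By continuity, assume that $\rho$ has full rank. The function $\tau\mapsto\tr\,\tau-\EG(\tau)$ is concave and homogeneous on the positive cone of $AB_i$. It thus has a supporting linear functional at the interior point $\rho_{AB_i}$. That is, there is a Hermitian $W_i$ with $\tr\,\tau-\EG(\tau)\leq\tr\,W_i\tau$ for all $\tau\geq0$, with equality at $\tau=\rho_{AB_i}$. Taking $\tau$ of rank one shows that $W_i\geq P_a$ for all $a$. Averaging over a basis of $A$ gives $W_i>0$.

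For $W>0$ and a projector $P$, the inequality $W\geq P$ is equivalent to $PW^{-1}P\leq P$, since both say that $\|W^{-1/2}P\|\leq1$. Hence the operator $V_i=2(1+W_i^{-1})^{-1}$ satisfies
\begin{equation}\label{V}
P_a\leq V_i\leq2\qquad\text{for all }a .
\end{equation}
Moreover, $2(1-V_i)-(1-W_i)=(1-W_i)^2(1+W_i)^{-1}\geq0$, so that
\[
\EG(\rho_{AB_i})=\tr[\rho(1-W_i)]\leq2\,\tr[\rho(1-V_i)].
\]
Put $\Omega=\rho_A^{-1/2}$. As $\tr\,\rho_A\Omega=\tr\,\Omega^{-1}=\tr\sqrt{\rho_A}$, it suffices to show that the operator
\begin{equation}
T=2\sum_i(1-V_i)+1-(\tr\,\Omega^{-1})\,\Omega
\end{equation}
has no positive eigenvalue.

Let $T\phi=\mu\phi$ with $\phi\neq0$. Choose unit vectors $e\in A$ and $b_i\in B_i$ that maximize $|\langle e,b_1,\ldots,b_n|\Omega^{1/2}|\phi\rangle|$, and rescale $\phi$ so that this overlap equals $1$. Let $y_i\in A\otimes B_i$ be the contraction of $\phi$ with all $b_j$, $j\neq i$. By maximality, $e$ and $b_i$ form a leading Schmidt pair of $\Omega^{1/2}y_i$. Therefore
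\begin{equation}
\Omega^{1/2}y_i=e\otimes b_i+z_i,\qquad z_i\in e^\perp\otimes b_i^\perp .
\end{equation}

Fix a unit vector $v\perp e$. Put $u_i=\langle v|z_i\rangle\in b_i^\perp$ and $U=\sum_i\|u_i\|^2$. For real $s$ and $\zeta\in\{1,\mathrm{i}\}$, consider the product vector
\[
(e+s\zeta\sqrt U\,v)\otimes\bigotimes_i(b_i+s\bar\zeta u_i).
\]
Its norm is $1+s^2U+O(s^4)$. Its overlap with $\Omega^{1/2}\phi$ is
\[
1+s^2(U^{3/2}+\zeta^2J)+O(s^3),
\]
where $J$ collects the terms containing two of the $u_i$ and does not depend on $\zeta$. Maximality gives $U^{3/2}\pm\mathrm{Re}\,J\leq U$, and hence $U\leq1$. Since $v$ was arbitrary,
\[
\sum_i\tr_{B_i}|z_i\rangle\langle z_i|\leq1-P_e .
\]
With $f=\Omega^{-1/2}e$, $x_i=f\otimes b_i$, and $t_i=\Omega^{-1/2}z_i$, we thus have $y_i=x_i+t_i$ and
\begin{equation}\label{tsum}
\sum_i\|t_i\|^2\leq\tr\,\Omega^{-1}-\|f\|^2 .
\end{equation}

Let $N_i=V_i-P_{f/\|f\|}$. By (\ref{V}), $0\leq N_i\leq2$. Also $(1-V_i)x_i=-N_ix_i$, so
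\[
\begin{aligned}
&\mathrm{Re}\,\langle x_i|(1-V_i)|y_i\rangle=-\mathrm{Re}\,\langle x_i|N_i|x_i+t_i\rangle\\
&\quad=\tfrac14\langle t_i|N_i|t_i\rangle-\big\|N_i^{1/2}(x_i+\tfrac12t_i)\big\|^2\leq\tfrac12\|t_i\|^2 .
\end{aligned}
\]
The contraction of $\phi$ with all the $b_i$ is $f$, and $\langle f|\Omega|f\rangle=1$. Taking the inner product of $T\phi=\mu\phi$ with $f\otimes b_1\otimes\cdots\otimes b_n$ and using (\ref{tsum}), we find
\[
\mu\|f\|^2\leq\sum_i\|t_i\|^2+\|f\|^2-\tr\,\Omega^{-1}\leq0 .
\]
This proves the first inequality in (\ref{abs}). The second is the Cauchy--Schwarz inequality. $\hfill\square$

The bound (\ref{abs}) is not proportional to $\EG(\rho_{A|B})$, and it is weak when that quantity is small. To obtain a proportional bound, we divide the partners into groups. Lemma 3 shows that a measurement outside a typical group nearly confines $A$ to a qubit, and Lemma 2 then applies inside the group.

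\emph{Lemma 4}. For every state and all $w_1\geq\cdots\geq w_n\geq0$,
\begin{equation}\label{weighted}
\sum_{i=1}^nw_i\EG(\rho_{AB_i})\leq\Big(w_1+2\sqrt{(d-2)\Sigma}\Big)\EG(\rho_{A|B}),
\end{equation}
where $\Sigma=\sum_{i\geq2}w_i^2$.

\textbf{Proof}. It suffices to treat a pure state $\psi$. Let $|0\rangle$ be a leading eigenvector of $\rho_A$, and put $Q=1-|0\rangle\langle0|$ and $\varepsilon=\|Q\psi\|^2=\EG(\rho_{A|B})$. For a set $S$ of partners, with joint system $B_S$, define
\[
r_S=\EG(Q\rho_{AB_S}Q).
\]

We claim that there are numbers $q_i\geq0$, $i\in S$, with
\begin{equation}\label{group}
\EG(\rho_{AB_i})\leq q_i+r_S,\qquad\sum_{i\in S}q_i\leq\varepsilon-r_S .
\end{equation}
Choose a POVM $\{M_c\}$ on the partners outside $S$, and vectors $a_c\perp|0\rangle$, that are optimal in Eq.~(\ref{guess}) for $Q\psi$. Let $\rho^c$ be the unnormalized state of $AB_S$ obtained from $\psi$ for the outcome $c$, and let $\Pi_c=|0\rangle\langle0|+P_{a_c}$. Then $\sum_c\rho^c=\rho_{AB_S}$ and
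\[
\sum_c\tr[(1-\Pi_c)\rho^c]=r_S,\qquad\sum_c\tr[P_{a_c}\rho^c]=\varepsilon-r_S .
\]
Put $q_i=\sum_c\EG(\Pi_c\rho^c_{AB_i}\Pi_c)$. The first inequality in (\ref{group}) follows from subadditivity and Lemma 1(b). Since $\Pi_c$ has rank two, Lemmas 2(b) and 1(a) give
\[
\sum_{i\in S}\EG(\Pi_c\rho^c_{AB_i}\Pi_c)\leq\EG(\Pi_c\rho^c\Pi_c)\leq\tr[P_{a_c}\rho^c].
\]
Summing over $c$ gives the second inequality.

Now fix $L>0$ and divide $1,\ldots,n$ into consecutive groups $S_1,\ldots,S_g$. Each group $S_k$ starts with an index $\ell_k$ and is extended as long as the total weight of its other members stays at most $L$. By (\ref{group}),
\begin{equation}\label{onegroup}
\begin{aligned}
\sum_{i\in S_k}w_i\EG(\rho_{AB_i})&\leq w_{\ell_k}(\varepsilon-r_{S_k})+(w_{\ell_k}+L)r_{S_k}\\
&=w_{\ell_k}\varepsilon+Lr_{S_k}.
\end{aligned}
\end{equation}

We sum the two terms separately. For $k\geq2$, the indices $\ell_{k-1}<i\leq\ell_k$ have total weight greater than $L$, and each has weight at least $w_{\ell_k}$. Hence $Lw_{\ell_k}\leq\sum_{\ell_{k-1}<i\leq\ell_k}w_i^2$, and
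\[
\sum_kw_{\ell_k}\leq w_1+\Sigma/L .
\]
Next, $Q\psi$ is supported on a $(d-1)$-dimensional subspace of $A$ and has squared norm $\varepsilon$. Lemma 3, applied to $Q\psi$ with partners $B_{S_1},\ldots,B_{S_g}$, gives
\[
\sum_kr_{S_k}\leq(d-2)\varepsilon .
\]
The sum of (\ref{onegroup}) over $k$ is therefore at most $[w_1+\Sigma/L+(d-2)L]\varepsilon$. Taking the infimum over $L$ proves (\ref{weighted}). $\hfill\square$

The last lemma supplies the states needed for the lower bounds.

\emph{Lemma 5}. Let $A'=|0\rangle^\perp\subset A$, let $\chi$ be a pure state of $A'R$ with $R=B_2\cdots B_n$, and let $0<\varepsilon\leq1/2$. Take $B_1$ to be a copy of $A$. Then the state
\begin{equation}\label{example}
\psi=\sqrt{1-\varepsilon}\,|0\rangle_A|\chi\rangle_{B_1R}+\sqrt\varepsilon\,|0\rangle_{B_1}|\chi\rangle_{AR}
\end{equation}
has $\EG(\rho_{A|B})=\EG(\rho_{AB_1})=\varepsilon$, and $\EG(\rho_{AB_i})=\varepsilon\EG(\chi_{AB_i})$ for $i\geq2$.

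\textbf{Proof}. We have $\rho_A=(1-\varepsilon)|0\rangle\langle0|+\varepsilon\chi_A$, whose largest eigenvalue is $1-\varepsilon$. Every vector in the range of $\rho_{AB_1}$ has the form $\sqrt{1-\varepsilon}\,|0\rangle|v\rangle+\sqrt\varepsilon\,|v\rangle|0\rangle$ with $v\in A'$. This is a Schmidt decomposition, so every decomposition in Eq.~(\ref{roof}) gives the value $\varepsilon$. For $i\geq2$,
\[
\rho_{AB_i}=(1-\varepsilon)|0\rangle\langle0|\otimes\chi_{B_i}+\varepsilon\chi_{AB_i},
\]
and Lemma 1(c) applies. $\hfill\square$

We can now state the main result. Put
\[
\theta=\frac{d-2}{d-1}.
\]

\textbf{Theorem}. Let $E$ be $\EB$ or $\EG$. Let $\rho$ be any mixed state of $AB_1\cdots B_n$, where $\dim A=d$ and the $B_i$ have arbitrary finite dimensions.

(i) If $d=2$, then for all $n$ and $\alpha\geq1$,
\begin{equation}\label{T1}
\sum_{i=1}^nE^\alpha(\rho_{AB_i})\leq E^\alpha(\rho_{A|B}).
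\end{equation}

(ii) If $n=2$, then for all $d$ and $\alpha\geq1$,
\begin{equation}\label{T2}
E^\alpha(\rho_{AB_1})+E^\alpha(\rho_{AB_2})\leq(1+\theta^\alpha)E^\alpha(\rho_{A|B}).
\end{equation}
The factor $1+\theta^\alpha$ is optimal for every $d$ and $\alpha$.

(iii) For all $d$, all $n$, and $\alpha\geq2$,
\begin{equation}\label{T3}
\sum_{i=1}^nE^\alpha(\rho_{AB_i})\leq(4d-7)E^\alpha(\rho_{A|B}).
\end{equation}
Any factor valid for all $n$ is at least $1+2^{-\alpha}(d-2)$. The best factor is thus of order $d$ for each fixed $\alpha\geq2$.

\textbf{Proof}. Write $G=\EG(\rho_{A|B})$ and $G_i=\EG(\rho_{AB_i})$. By Lemma 1(a), $G_i\leq G$, so we may assume $G>0$. By Eq.~(\ref{def}), $\EB$ is a convex increasing function of $\EG$ that vanishes at zero. Hence
\begin{equation}\label{transfer}
\frac{\EB(\rho_{AB_i})}{\EB(\rho_{A|B})}\leq\frac{G_i}{G}\leq1,
\end{equation}
and it suffices to prove the three inequalities for $\EG$.

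Part (i) follows from Lemma 2(b), because $(G_i/G)^\alpha\leq G_i/G$.

For (ii), apply Lemma 2(a) to a pure state in its Schmidt basis. Since $\lambda_1\geq G/(d-1)$,
\begin{equation}\label{lin}
G_1+G_2\leq2G-\lambda_1\leq(1+\theta)G .
\end{equation}
The resulting linear inequality extends to mixed states. For $x,y\in[0,1]$ with $x+y\leq1+\theta$, convexity and monotonicity of $t^\alpha$ give $x^\alpha+y^\alpha\leq1+\theta^\alpha$. This proves (\ref{T2}).

For (iii), order the partners so that $G_1\geq\cdots\geq G_n$, and take $w_i=G_i$ in Lemma 4. The Cauchy--Schwarz inequality gives
\[
\begin{aligned}
\sum_iG_i^2&\leq\Big(G_1+2\sqrt{d-2}\,\big({\textstyle\sum_{i\geq2}}G_i^2\big)^{1/2}\Big)G\\
&\leq\sqrt{1+4(d-2)}\,\Big(\sum_iG_i^2\Big)^{1/2}G .
\end{aligned}
\]
Thus $\sum_iG_i^2\leq(4d-7)G^2$. For $\alpha\geq2$, use $(G_i/G)^\alpha\leq(G_i/G)^2$.

It remains to prove the lower bounds. For $d=2$ they equal $1$, which is attained when $A$ is entangled with $B_1$ alone. Let $d\geq3$. For (ii), take $\chi$ in Lemma 5 to be maximally entangled with Schmidt rank $d-1$. Then
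\[
G=G_1=\varepsilon,\qquad G_2=\theta\varepsilon,
\]
which gives equality in (\ref{T2}) for $\EG$.

For (iii), take $n=d-1$ and let $\chi$ be the totally antisymmetric state of the $d-1$ systems $A',B_2,\ldots,B_{d-1}$, each of dimension $d-1$. Each $\chi_{AB_i}$ is a mixture of singlets, and an antisymmetric unit vector has all squared Schmidt coefficients at most $1/2$. Hence $\EG(\chi_{AB_i})=1/2$, and
\[
G=G_1=\varepsilon,\qquad G_2=\cdots=G_{d-1}=\varepsilon/2 .
\]
So $\sum_i(G_i/G)^\alpha=1+2^{-\alpha}(d-2)$. Since $\EB=\EG+O(\EG^2)$, both examples give the same lower bounds for $\EB$ as $\varepsilon\to0$. $\hfill\square$

Part (i) contains the theorem of Ref.~\cite{GYG}. By (i) and (ii), the inequality with factor $1$ holds for all partners if and only if $A$ is a qubit. Part (ii) also measures exactly the failure that Guo found for $d=3$. (Ref.~\cite{Guo} remarks on a failure for $d=2$ as well. That remark tests only a necessary condition, and both Ref.~\cite{GYG} and part (i) exclude it.)

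For two partners and $G\leq1/2$, no constraint is missing.

\emph{Corollary 1}. Let $0<G\leq1/2$. A pair $(G_1,G_2)$ occurs for some tripartite state with $\dim A=d$ and $\EG(\rho_{A|B_1B_2})=G$ if and only if
\begin{equation}\label{region}
0\leq G_1,G_2\leq G,\qquad G_1+G_2\leq(1+\theta)G .
\end{equation}

\textbf{Proof}. Necessity was shown above. Lemma 5, with $\chi$ maximally entangled or a product, gives the vertices $(G,\theta G)$ and $(G,0)$. Exchanging the partners gives their mirror images. The state $\sqrt{1-G}\,|000\rangle+\sqrt G\,|111\rangle$ gives $(0,0)$. Now mix these states, placing them on orthogonal subspaces of both $B_1$ and $B_2$. By Lemma 1(c), all three entanglement values are averaged, so the whole polygon is obtained. $\hfill\square$

In particular, the point $G_1=G_2=G/2$ with small $G$ shows that (\ref{T1}) fails for both measures when $0<\alpha<1$.

For the first power and arbitrary $d$ and $n$, the lemmas give two further bounds.

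\emph{Corollary 2}. Every state satisfies
\begin{eqnarray}
\sum_iG_i&\leq&\Big(1+2\sqrt{(d-2)(n-1)}\Big)G,\label{C1}\\
\sum_iG_i&\leq&(d-2)G+2\sqrt{(d-1)G(1-G)} .\label{C2}
\end{eqnarray}

\textbf{Proof}. Inequality (\ref{C1}) is Lemma 4 with all $w_i=1$. For a pure state, $\tr\sqrt{\rho_A}\leq\sqrt{1-G}+\sqrt{(d-1)G}$, so Lemma 3 gives (\ref{C2}). Its right side is concave in $G$. Jensen's inequality, applied to an optimal decomposition of $\rho_{A|B}$, extends it to mixed states. $\hfill\square$

\emph{Conclusion}.---The monogamy of the Bures measure and the geometric measure is governed by the dimension of $A$ alone. If $A$ is a qubit, the multiqubit inequalities of Ref.~\cite{GYG} survive for partners of any dimension. For larger $A$, we have found the optimal factor for two partners, and its optimal order $d$ for any number of partners when $\alpha\geq2$. Since the passage from $\EG$ to $\EB$ used only (\ref{transfer}), the inequalities of the Theorem hold for every convex increasing function of $\EG$ that vanishes at zero, such as $-\log F_s$.

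One range is not settled. For $d\geq3$ and $1\leq\alpha<2$, we have not shown that the best factor stays bounded as $n$ grows: the factor in (\ref{C1}) depends on $n$, and (\ref{C2}) is not linear in $G$. We conjecture that every pure state satisfies
\begin{equation}
\sum_{i=1}^n\EG(\rho_{AB_i})\leq\sum_{j=0}^{d-1}j\lambda_j .
\end{equation}
Lemma 2 proves this for $d=2$ and for $n=2$. In general it would give the factor $d/2$ for $\alpha=1$, which the antisymmetric example in the proof of the Theorem attains.

\end{document}
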